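# Asymptotic Freedom Cosmology without Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in a wide class of scalar–tensor theories, gravitational asymptotic freedom is forced by the topology of space. Let space be closed and admit no metric of positive scalar curvature, and let the universe be initially expanding and future complete apart from crushing singularities. Then, however large the inhomogeneities, $G_{eff}\to0$ along at least one worldline. For induced gravity with $V\propto|F|^s$, this holds for every $s<2$ and fails for $s\ge2$. In the inflationary range we derive the de Sitter and power–law behaviours, with rates of approach. For hyperbolic topology they are seen by a set of observers of positive measure.

## 1. Introduction

Scalar–tensor theories replace Newton's constant by a field [1], so that the strength of gravity becomes part of the cosmological dynamics. The effective coupling $G_{eff}$ may then die out in the far future or in the far past. By analogy with non–Abelian gauge theories, this has been called gravitational asymptotic freedom [2].

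Capozziello, de Ritis and Marino [3] studied it for a coupling $F(\phi)$ and a potential $V=V_0F^s$. They took a flat Friedmann–Robertson–Walker (FRW) metric and prescribed an exponential or power–law scale factor. For $s=0$ and $s=1$ they solved the resulting linear equation for $F$, finding solutions with $G_{eff}\to0$. This method leaves open whether the behaviour belongs to the theory or to the ansatz.

Much is now known in the homogeneous case. The possible decay laws of $G_{eff}$ in FRW models with vacuum energy were classified in [4]. Wald's no–hair theorem [5] has been extended to Bianchi models with exponential and slow–roll potentials [6,7], and to Brans–Dicke theory [8].

Without symmetry, the corresponding results are perturbative. Power–law solutions with an exponential potential are nonlinearly stable when they accelerate [9,10], and also when $a=t^p$ with $2/3<p<1$ [11].

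For arbitrary data, Barrow and Tipler and Kleban and Senatore [12] showed that topology can forbid recollapse. Asymptotic theorems have been built on this for a cosmological constant, in $2+1$ dimensions or with a two–dimensional symmetry [13]. The closest result for a scalar field is that of Wang and Senatore [14]. It needs that symmetry and a potential with $\sup U/\inf U<3/2$, which excludes the runaway potentials responsible for asymptotic freedom.

Here we prove asymptotic freedom with no symmetry, no smallness and no prescribed scale factor, and with any matter obeying the weak and strong energy conditions. As in [13,14], the nature of the future singularities is a hypothesis. To our knowledge, no such result was available for a runaway scalar field.

Several ingredients are borrowed. The combination of barriers with the obstruction to positive scalar curvature comes from [12], and the use of the Lorentzian distance as a barrier from [15]. Weighted Raychaudhuri equations were applied to scalar–tensor gravity in [16], and our rescaled time generalizes that of [6]. The new element is Eq.(13), a pointwise monotonicity identity in a conformal frame built from the Hamilton–Jacobi function of the potential [17]. Its threshold is exactly the one at which topology acts.

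In Sec.2 we specify the theories and the spacetimes. Sec.3 derives the identity and the main result. Sec.4 gives the exponential and power–law behaviours, and Sec.5 estimates how many observers see them. Sharpness and limitations are discussed in Sec.6.

## 2. Scalar–tensor cosmology on a closed manifold

The action of [3], written in signature $(-+++)$ with $\Phi=-2F$, is

$$\mathcal A=\int d^4x\sqrt{-g}\left[\tfrac12\Phi(\phi)R-\tfrac12(\nabla\phi)^2-V(\phi)+\mathcal L_m\right],\qquad G_{eff}=\frac1\Phi. \tag{1}$$

All functions and solutions are smooth. We take $V>0$ and $d\Phi/d\phi>0$, with $\Phi$ mapping the range of $\phi$ onto $(0,\infty)$. Matter couples to $g$ only and obeys the weak and strong energy conditions. This includes the fluids with $1\le\gamma\le2$ of [3].

The Einstein frame is defined by

$$\tilde g=\Phi g,\quad \frac{d\chi}{d\phi}=\sqrt{\frac1\Phi+\frac32\Big(\frac{d\ln\Phi}{d\phi}\Big)^2},\quad U=\frac V{\Phi^2},\quad \alpha=\frac{\Phi'}{2\Phi},\quad \lambda=-\frac{U'}U, \tag{2}$$

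where a prime means $d/d\chi$. Thus $0<\alpha<1/\sqrt6$, the field $\chi$ ranges over $\mathbb R$, and $G_{eff}\to0$ means $\chi\to+\infty$. The field equations are

$$\tilde R_{\mu\nu}=\chi_{,\mu}\chi_{,\nu}+U\tilde g_{\mu\nu}+\mathcal T_{\mu\nu}-\tfrac12\mathcal T\tilde g_{\mu\nu},\qquad \tilde\Box\chi=U'+\alpha\mathcal T. \tag{3}$$

Here $\mathcal T_{\mu\nu}$ is the matter tensor divided by $\Phi$. It obeys the same energy conditions.

By a *frame* we mean smooth functions $b(\chi)$ and $W(\chi)>0$ with $0\le b<\sqrt{3/2}$, $b'\le0$ and $W'=-bW$. We put

$$\hat g=W^2\tilde g,\qquad m=3-2b^2,\qquad q=\frac m3+b'\le1. \tag{4}$$

For a spacelike hypersurface, let $n$ be the future unit normal and $K$ the expansion, both with respect to $\tilde g$, and let $\Pi=n(\chi)$. Define

$$Y=\frac{K-b\Pi}W,\qquad \bar Y=\frac{\sqrt{mU}}W. \tag{5}$$

Then $Y$ is the logarithmic growth rate of the weighted volume element $W\,d\tilde V$ per unit of $\hat g$–time.

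### 2.1 The potentials

We treat two classes.

**(I)** $\lambda>0$, $\lambda'\le0$, $\lambda_-\equiv\sup\lambda<4/\sqrt3$, and $U''<\frac23U$ wherever $\lambda\le\lambda_-/3$.

**(II)** $\lambda_0\equiv\inf\lambda>\sqrt2$.

Each class has an *adapted* frame. In class (II) we fix a constant $b$ with $1/\lambda_0<b<1/\sqrt2$ and take $W=e^{-b\chi}$.

In class (I) we solve the Hamilton–Jacobi equation $U=3W^2-2W'^2$. It is equivalent to $W=\sqrt{U/m}$ together with

$$b'=\frac{(3-2b^2)(\lambda-2b)}{4b}. \tag{6}$$

Start at $\chi=-j$ with $b=\lambda(-j)/2$. The solution cannot fall below $\lambda/2$, since there $b'>0\ge\lambda'/2$. Hence it is nonincreasing and exists for all $\chi\ge-j$. As $j\to\infty$, a subsequence converges locally uniformly to a solution on $\mathbb R$ with $\lambda/2\le b\le\lambda_-/2$.

For this solution $q=m(3\lambda-2b)/(12b)$, which tends to $1-\lambda_-^2/6>0$ as $\chi\to-\infty$. At a first zero of $q$ we would have $b=3\lambda/2$, hence $\lambda\le\lambda_-/3$ and

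$$\left(b-\tfrac32\lambda\right)'=\frac{3U''}{2U}-1<0.$$

This is impossible when the zero is reached from $b<3\lambda/2$. Therefore, in class (I),

$$U=mW^2,\qquad \bar Y=m,\qquad 0<b\le\lambda_-/2,\qquad q>0. \tag{7}$$

The main example is induced gravity with the potential of [3],

$$\Phi=\xi\phi^2,\qquad V=V_0\Phi^s,\qquad \alpha^2=\frac{\xi}{1+6\xi},\qquad \lambda=2(2-s)\alpha. \tag{8}$$

For every $\xi>0$ and $s<2$ it belongs to one of the two classes. We use class (I) whenever it applies, and then $b=(2-s)\alpha$.

Other couplings are also covered. Take $\Phi=\xi\phi^\nu$ and $V=V_0\Phi^s$, with $1/3<\nu<2$ and $0\le s<2$. Then $\alpha'=-\frac{2-\nu}\nu\alpha^2(1-6\alpha^2)$ and $\sup\alpha=1/\sqrt6$. Where $\alpha^2\le1/54$ one has $U''/U\le4\alpha^2(4+\frac{2-\nu}\nu)<\frac23$, so these models are in class (I).

### 2.2 The spacetimes

Let $Y$ refer to the adapted frame. We make three assumptions.

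**(H1)** Spacetime is globally hyperbolic, with a closed, connected, spacelike Cauchy surface $\Sigma$ that admits no metric of positive scalar curvature.

**(H2)** $Y>-\bar Y$ on $\Sigma$.

**(H3)** Let $\tilde\tau$ be the $\tilde g$–distance from $\Sigma$. There is a closed set $\mathcal P\subset J^+(\Sigma)$, with $J^-(\mathcal P)\cap J^+(\Sigma)\subset\mathcal P$, such that for every $T>0$:

- $\mathcal P\cap\{\tilde\tau\le T\}$ is compact;
- $\mathcal P$ contains a spacelike Cauchy surface $S\subset I^+(\Sigma)$, at each point of which either $\tilde\tau\ge T$ or $Y\le0$.

Assumption (H1) holds for the torus, for hyperbolic manifolds, and for their connected sums with any closed three–manifold [18]. Assumption (H2) holds if $\Sigma$ is expanding, in the sense $Y\ge0$.

Assumption (H3) is our form of the hypothesis that singularities are crushing [19,13]: $\mathcal P$ is what remains after the deep interiors of black holes are cut away along contracting hypersurfaces. If $\tilde g$ is future timelike geodesically complete, (H3) holds with $\mathcal P=J^+(\Sigma)$. Indeed, $\{\tilde\tau\le T\}$ is then a closed subset of the image of $[0,T]\times\Sigma$ under the normal exponential map. Every compact set lies to the past of a spacelike Cauchy surface [20].

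## 3. Recovering asymptotic freedom from topology

### 3.1 A differential equation for the expansion

Take any frame. Let $k^\circ$ be the shear, $D$ the gradient and $\Delta$ the Laplacian of a hypersurface, all with respect to $\tilde g$. The Hamiltonian constraint reads

$$R^{(3)}=\Pi^2+|D\chi|^2+2U+2\mathcal T_{nn}+|k^\circ|^2-\tfrac23K^2.$$

Inserting $K=WY+b\Pi$ and minimizing over $\Pi$, we get

$$R^{(3)}\ge\frac{2W^2}m\left(\bar Y^2-Y^2\right). \tag{9}$$

By (H1), no spacelike Cauchy surface has $|Y|<\bar Y$ everywhere.

Let $\tau$ be the $\hat g$–distance from $\Sigma$, and let $\gamma_x(t)$ be the unit speed $\hat g$–geodesic normal to $\Sigma$ at $x$. It is *maximal* on $[0,t]$ if $\tau(\gamma_x(t))=t$. We use three standard facts [21]: $\tau$ is continuous, each point of $J^+(\Sigma)$ is reached by a maximal segment, and such a segment has no focal point before its end.

Near a maximal segment, the slices $t=const$ have zero shift and Einstein frame lapse $N=1/W$. Write $Y(t,x)$ for their weighted expansion and use a dot for $\partial_t$. Eqs.(3) give

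$$\begin{aligned}\dot K&=\Delta N-N\left(\tfrac13K^2+|k^\circ|^2+\Pi^2-U+\mathcal T_{nn}+\tfrac12\mathcal T\right),\\ \dot\Pi&=N\left(\Delta\chi-K\Pi-U'-\alpha\mathcal T\right)+DN\cdot D\chi.\end{aligned} \tag{10}$$

Since $N'=bN$, we have $\Delta N=N[b\Delta\chi+(b^2+b')|D\chi|^2]$, and $\Delta\chi$ cancels in $\dot K-b\dot\Pi$. Using $\dot\chi=N\Pi$, we obtain

$$\dot Y=-\tfrac13Y^2+\tfrac43bY\dot\chi-q\dot\chi^2+\frac{U+bU'}{W^2}-\mathcal E, \tag{11}$$

where

$$W^2\mathcal E=|k^\circ|^2-b'|D\chi|^2+2\alpha b\,\mathcal T_{nn}+(1-2\alpha b)\left(\mathcal T_{nn}+\tfrac12\mathcal T\right). \tag{12}$$

Every term of $\mathcal E$ is nonnegative, because $b'\le0$ and $0\le2\alpha b<1$.

Now take the adapted frame. In class (I) put $\kappa=1$ and $\delta=0$. In class (II) put $\kappa=0$ and $\delta=(b\lambda-1)U/W^2>0$. Let $y=Y-\kappa m$.

In class (I) we have $(U+bU')/W^2=m(1-2b^2)-4b^2b'$ and $\dot m=-4bb'\dot\chi$. The terms of Eq.(11) not containing $y$ or $\mathcal E$, together with $-\dot m$, then add up to $-q(\dot\chi-2b)^2$. In both classes we find

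$$\frac d{dt}\left(W^{4/3}y\right)=-W^{4/3}\left[\tfrac23\kappa my+\tfrac13y^2+q(\dot\chi-2\kappa b)^2+\delta+\mathcal E\right]. \tag{13}$$

Hence $W^{4/3}y\exp(\frac23\kappa\int m\,dt)$ is nonincreasing. *If $y\ge0$ at some time, then $y\ge0$ at all earlier times.*

We also need a compactness property, valid in any frame. For a compact set $\mathcal K$, let $\mathcal D(\mathcal K)$ be the set of $(t,x)$ such that $\gamma_x|_{[0,t]}$ is maximal and lies in $\mathcal K$. This set is compact, since $\tau$ is continuous and every inextendible causal curve leaves $\mathcal K$. Put $Y=-\infty$ at focal end points. By Eq.(11), $\dot Y$ is bounded above on $\mathcal D(\mathcal K)$, so $Y$ is upper semicontinuous there.

### 3.2 Changing the time variable

Assumption (H3) concerns $\tilde\tau$, and we must transfer it to $\tau$. Call a distance *proper* if its sublevel sets in $\mathcal P$ are compact. Consider two frames with $b_1\le b_2$, and suppose that for some constants $c,C>0$

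$$\left(b_2+\tfrac13b_1\right)^2\le\tfrac43(q_1-c),\qquad U+b_1U'\le CW_2^2. \tag{14}$$

We claim that $\tau_2$ is proper if $\tau_1$ is.

Otherwise there are points of $\mathcal P$ with $\tau_2\le T$ and $\tau_1\to\infty$. A subsequence of the $\hat g_1$–maximal segments to these points converges to a geodesic which is maximal for $0\le t_1<\infty$. Its $\hat g_2$–length is at most $T$. Along it put $v=W_2/W_1$, $dt_2=v\,dt_1$, $Z=Y_1/v$ and $u=d\chi/dt_2$. Eqs.(11) and (14) give

$$\frac{dZ}{dt_2}\le-\tfrac13Z^2+\left(b_2+\tfrac13b_1\right)Zu-q_1u^2+C\le C-cu^2. \tag{15}$$

Suppose that $Z$ is bounded below. Then $\int u^2dt_2<\infty$ over a finite interval, so $\chi$ is bounded. This makes $\int v\,dt_1$ infinite, a contradiction. Since $Z-Ct_2$ is nonincreasing, it follows that $Z\to-\infty$.

Now $\frac43b_1\le b_2+\frac13b_1$ and $q_1\le1$, so Eqs.(11) and (14) also give

$$\frac{dY_1}{dt_1}\le-\left(\frac c3-\frac C{Z^2}\right)Y_1^2.$$

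As $Y_1$ is eventually negative, it diverges at a finite $t_1$. This contradicts the absence of focal points and proves the claim.

We apply it with $b_2=b$, the adapted frame.

- In class (I) take $b_1=0$. Then (14) follows from $b\le\lambda_-/2<2/\sqrt3$ and $U\le3W^2$.
- In class (II) let $b_1$ decrease from $b$, for $\chi\le0$, to $0$, for large $\chi$, so slowly that $2b^2<1+\min b_1'$. This gives the first condition in (14). The second holds because $U+bU'<0$ for $\chi\le0$, while $U\le U(0)W^2$ for $\chi\ge0$. Moreover $\inf W_1>0$, so $\tau_1$ is proper whenever $\tilde\tau$ is.
- For model (8) with $0\le s\le1$ we may instead start from the Jordan frame, $b_1=\alpha$. Indeed $(b+\alpha/3)^2<\frac{49}{54}$ and $\frac43q_1>\frac{32}{27}$. For these models, (H3) may be assumed for the $g$–distance instead of $\tilde\tau$.

In each case $\tau$ is proper. The original distance is therefore bounded on each set $\mathcal P\cap\{\tau\le T\}$, and both parts of (H3) hold with $\tau$ in its place.

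### 3.3 Slices of prescribed expansion

We use the following theorem of Gerhardt [22]. *In a globally hyperbolic spacetime, let $S_-\subset I^-(S_+)$ be compact spacelike Cauchy surfaces, and let $f$ be smooth on the slab between them. If the expansion is at least $f$ on $S_-$ and at most $f$ on $S_+$, the slab contains a smooth spacelike Cauchy surface with expansion $f$.* The expansion in the metric $W^{2/3}\tilde g$ is $W^{2/3}Y$, so the theorem applies to $Y$ as well.

Fix $T>0$, and choose $S\subset\mathcal P$ with $\tau\ge T+1$ or $Y\le0$ at each of its points. Let $\mathcal R\subset\mathcal P$ be the compact slab between $\Sigma$ and $S$, and let $\mathcal D=\mathcal D(\mathcal R)$. Suppose that a smooth function $f$ satisfies

$$f<Y\ \text{ on }\Sigma,\qquad f>0\ \text{ on }S,\qquad f(\gamma_x(t))>Y(t,x)\ \text{ on }\mathcal D\cap\{t\ge T\}. \tag{16}$$

*Then $\mathcal R\cap\{\tau<T\}$ contains a spacelike Cauchy surface with $Y=f$.*

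To see this, add to $f$ a smooth nonnegative function which vanishes for $\tau\le T$ and is large for $\tau\ge T+1$. The sum $f_+$ exceeds $Y$ on $S$. Gerhardt's theorem gives a surface $S'\subset\mathcal R$ with $Y=f_+$.

Let $\tau|_{S'}$ attain its maximum $L$ at $r$, and suppose that $L\ge T$. A maximal segment $\gamma_x$ ending at $r$ realizes the distance between $\Sigma$ and $S'$, so it is normal to both. By the second variation of length [21], $r$ is not focal, and the slice $t=L$ has at least the expansion of $S'$ at $r$. Their normals agree, so $Y(L,x)\ge f_+(r)\ge f(r)$, contrary to (16). Thus $L<T$, and $f_+=f$ on $S'$.

### 3.4 The limit $G_{eff}\to0$

Let $\Gamma_T$ be the set of $x\in\Sigma$ such that $\gamma_x|_{[0,T]}$ is maximal, lies in $\mathcal P$, and has $y(T,x)\ge0$. By Sec.3.1 and the properness of $\tau$, these sets are compact and decrease with $T$.

Suppose that $\Gamma_T$ is empty. Then $Y<\kappa m\le\bar Y$ on the compact set $\mathcal D\cap\{t\ge T\}$. For some $\epsilon\in(0,1)$ we therefore have $Y<(1-\epsilon)\bar Y$ there, and $Y>-(1-\epsilon)\bar Y$ on $\Sigma$. Choose a smooth $\zeta$ with values in $[-1,1]$, equal to $-1$ on $\Sigma$ and to $1$ on $S\cup\{\tau\ge T\}$. The function $f=(1-\epsilon)\zeta\bar Y$ satisfies (16). It yields a Cauchy surface with $|Y|<\bar Y$, which Eq.(9) and (H1) forbid.

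Consequently $\Gamma=\bigcap_T\Gamma_T$ is not empty. For $x\in\Gamma$, the curve $\gamma_x$ is defined, with $y\ge0$, for all $t\ge0$. Integrating Eq.(13) gives

$$\int_0^\infty W^{4/3}\left[q(\dot\chi-2\kappa b)^2+\delta\right]dt<\infty.$$

Put $A=qW^{4/3}$ and $B=W^{4/3}(4\kappa b^2q+\delta)$. The cross term in the integrand is the time derivative of $E=4\kappa\int_\chi^\infty bA\,d\chi$, and $0\le E\le3W^{4/3}$. Hence

$$\int_0^\infty\left[A(\chi)\dot\chi^2+B(\chi)\right]dt<\infty. \tag{17}$$

Both $A$ and $B$ are continuous and positive. Moreover $B$ stays away from zero as $\chi\to-\infty$. In class (I) this is because $b$ and $q$ have positive limits and $W$ grows. In class (II), $B\ge(b\lambda_0-1)U(0)e^{(2b/3-\lambda_0)\chi}$ for $\chi\le0$.

For any $\chi_0$, the curve thus spends a finite time in $\{\chi\le\chi_0+1\}$. Each crossing of the interval $[\chi_0,\chi_0+1]$ contributes at least $2\int_{\chi_0}^{\chi_0+1}\sqrt{AB}\,d\chi>0$ to (17), so there are finitely many crossings. Therefore $\chi\to+\infty$. Then $W$ is bounded along the curve, and its $\tilde g$–length $\int dt/W$ is infinite. We have proved:

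**Result 1.** *Let the potential be of class (I) or (II), and let (H1)–(H3) hold. Then $\Gamma\neq\emptyset$. For every $x\in\Gamma$, the timelike curve $\gamma_x$ has infinite Einstein frame length, and $G_{eff}\to0$ along it. This applies to model (8) for every $\xi>0$ and $s<2$.*

For model (8) with $0\le s\le1$, future timelike geodesic completeness of the physical metric $g$ can replace (H3). The curve then has infinite physical proper time as well, since $g$ is a constant multiple of $\Phi^{1-s}\hat g$.

## 4. The exponential and power–law behaviours

Consider model (8), with $s<2$, in the inflationary range

$$h\equiv1-2b^2>0,\qquad\text{that is}\qquad 2(2-s)^2\xi<1+6\xi. \tag{18}$$

This includes $1\le s<2$ for all $\xi$, and $s=0$ for $\xi<1/2$. With $z=\dot\chi-2bY/m$, Eq.(11) becomes

$$\dot Y=-\frac hm\left(Y^2-m^2\right)-\frac m3z^2-\mathcal E. \tag{19}$$

For $x\in\Gamma$ we have $y\ge0$ and $Y^2-m^2\ge2my$. Hence

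$$e^{2ht}y(t)+\int_0^te^{2hw}\left(\frac m3z^2+\mathcal E\right)dw\le y(0). \tag{20}$$

By Eq.(12), $\mathcal E\ge|k^\circ|^2/W^2+2\alpha bm\,\rho_m/V$, where $\rho_m$ is the matter energy density seen by the observer. Thus shear and matter die out in this weighted integral sense.

The Cauchy–Schwarz inequality gives $\int_t^\infty|z|\,dw=O(e^{-ht})$, so that $\chi=2bt+\chi_\infty+O(e^{-ht})$. Define the local scale factor $a$ by letting $a^3$ be the Jordan frame volume element of the congruence. Then $W\Phi^{3/2}a^3\propto\exp\int Y\,dt$, and

$$\Phi=\Phi_\infty e^{4\alpha bt}\left[1+O(e^{-ht})\right],\qquad a=a_\infty e^{(1-2\alpha b)t}\left[1+O(e^{-ht})\right]. \tag{21}$$

It remains to pass to the physical proper time, $dt_J=\sqrt{m/V_0}\,\Phi^{(1-s)/2}dt$. Below, $\simeq$ means that the ratio tends to a positive constant.

### 4.1 The case $s=1$

Here $\hat g$ is a constant multiple of $g$, so the observers are freely falling. We get

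$$a\simeq e^{Ht_J},\qquad H^2=\frac{(1+4\xi)^2V_0}{(1+6\xi)(3+16\xi)},\qquad G_{eff}\simeq a^{-\beta},\qquad \beta=\frac{4\xi}{1+4\xi}. \tag{22}$$

One checks that $(\beta+2)(\beta+3)=2V_0/H^2$. This is the characteristic equation behind Eq.(24) of [3], whose $V_0$ is our $-2V_0$.

### 4.2 The case $s<1$

Now $t_J\simeq e^{2\alpha b(1-s)t}$, and

$$a\simeq t_J^{\,p},\qquad p=\frac{1+2(1+s)\xi}{2\xi(2-s)(1-s)},\qquad G_{eff}\simeq t_J^{-2/(1-s)}. \tag{23}$$

For $s=0$ and $\omega=1/(4\xi)$, this is extended inflation [23], with $p=\omega+\frac12$ and $G_{eff}\simeq t_J^{-2}$.

### 4.3 The case $1<s<2$

The proper time tends to a finite value $t_*$. Eq.(23) holds with $t_J$ replaced by $t_*-t_J$. Since $p<0$, the scale factor diverges while $G_{eff}\to0$.

The three cases together give:

**Result 2.** *For model (8) in the range (18), under (H1)–(H3), every observer $\gamma_x$ with $x\in\Gamma$ obeys Eqs.(20) and (21). The expansion is asymptotically de Sitter for $s=1$ and power–law otherwise, with the exponents (22) and (23), which do not depend on the data or on the matter.*

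## 5. The measure of the asymptotically free observers

Keep the assumptions of Sec.4, and let the Yamabe invariant $\sigma$ of $\Sigma$ be negative. For a closed hyperbolic manifold, $\sigma=-6\,\mathrm{Vol}^{2/3}$ [24].

By Hölder's inequality, the Yamabe quotient of any metric is at least $-\|R^{(3)}_-\|_{3/2}$, where $R^{(3)}_-$ is the negative part of its scalar curvature. Hence $\|R^{(3)}_-\|_{3/2}\ge|\sigma|$. With Eq.(9) and $d\hat V=W^3d\tilde V$, every spacelike Cauchy surface $S'$ satisfies

$$\int_{S'}\left(Y^2-m^2\right)_+^{3/2}d\hat V\ge\left(\frac{m|\sigma|}2\right)^{3/2}. \tag{24}$$

This is the analogue of the Fischer–Moncrief bound on the reduced volume [25]. We now carry it back to $\Sigma$.

Let $J(t,x)$ be the $\hat g$–volume element of the congruence, with $J(0,x)=1$. Then $\dot J/J=Y-2b\dot\chi=3hY/m-2bz$. As long as $Y>m$, Eq.(19) gives

$$\frac d{dt}\ln\left[(Y^2-m^2)^{3/2}J\right]\le-\frac{mYz^2}{Y^2-m^2}-2bz\le\frac{b^2(Y^2-m^2)}{mY}\le-\frac{b^2}h\frac{\dot Y}Y.$$

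Therefore the quantity

$$Q(t,x)=(Y/m)^{b^2/h}\left(Y^2-m^2\right)^{3/2}J \tag{25}$$

is nonincreasing while $Y>m$.

Let $\ell(x)$ be the supremum of the times up to which $\gamma_x$ is maximal. Choose $T$ such that $\{\ell=T\}$ has measure zero, which excludes only countably many values. Take $S$, $\mathcal R$ and $\mathcal D$ as in Sec.3.3.

For $r\in\mathcal R$, let $\Psi(r)$ be the maximum of $m$ and of all $Y(t,x)$ with $(t,x)\in\mathcal D$ and $\gamma_x(t)=r$. This function is bounded and upper semicontinuous. It is therefore the pointwise limit of a decreasing sequence of smooth functions $f_j>\Psi$.

Choose $\epsilon$ with $Y>-(1-\epsilon)m$ on $\Sigma$, and $\zeta$ as in Sec.3.4. For $j>1/T$, let $\zeta_j$ be smooth with values in $[0,1]$, equal to $0$ for $\tau\le T-1/j$ and to $1$ for $\tau\ge T$. The function

$$f=(1-\zeta_j)(1-\epsilon)m\zeta+\zeta_jf_j$$

satisfies (16). It gives a Cauchy surface $S_j\subset\mathcal R\cap\{\tau<T\}$ on which $-m<Y\le f_j$, with $|Y|<m$ wherever $\tau\le T-1/j$.

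Each $\gamma_x$ meets $S_j$ once, transversally, at a time $t_j(x)$ depending smoothly on $x$. The map $x\mapsto\gamma_x(t_j)$ has Jacobian $|J|/|\hat g(\dot\gamma_x,\hat n)|\le|J|$, where $\hat n$ is the unit normal of $S_j$. It sends the set

$$E_j=\{x:\ (t_j,x)\in\mathcal D,\ \ T-1/j<t_j<T\}$$

onto $S_j\cap\{\tau>T-1/j\}$. The area formula and Eq.(24) give

$$\left(\frac{m|\sigma|}2\right)^{3/2}\le\int_{E_j}\left[f_j(\gamma_x(t_j))^2-m^2\right]^{3/2}J(t_j,x)\,d\hat V. \tag{26}$$

The integrands are uniformly bounded. If $x$ lies in infinitely many $E_j$, then $(T,x)\in\mathcal D$. Since the $f_j$ decrease, the upper limit of $f_j(\gamma_x(t_j))$ along those $j$ is at most $\Psi(\gamma_x(T))$.

For almost every such $x$ we have $\ell(x)>T$. Then $\gamma_x$ is the only maximal segment to $\gamma_x(T)$, and $\Psi(\gamma_x(T))=\max\{m,Y(T,x)\}$. The upper limit of the integrand thus vanishes almost everywhere outside $\Gamma_T$, and on $\Gamma_T$ it is at most $Q(T,x)\le Q(0,x)$. We apply Fatou's lemma for bounded sequences and then let $T\to\infty$. This proves:

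**Result 3.** *Under the assumptions of Result 2, if $\sigma<0$, the data on $\Sigma$ satisfy*

$$\int_\Gamma\left(\frac Ym\right)^{b^2/h}\left(Y^2-m^2\right)^{3/2}W^3\,d\tilde V\ge\left(\frac{m|\sigma|}2\right)^{3/2}. \tag{27}$$

*In particular, the observers who see $G_{eff}\to0$, with the laws of Sec.4, issue from a subset of $\Sigma$ of positive volume.*

## 6. Discussion and conclusions

The asymptotically free regimes of [3] do not depend on the FRW ansatz. Under (H1)–(H3) they occur in every solution of the theories considered, and in the inflationary range the form of the scale factor follows from the dynamics. The field equations and the energy conditions are invariant under time reversal. The same results therefore hold for $t\to-\infty$, with (H2) and (H3) reversed.

The bound $s<2$ is sharp. For $s\ge2$, take an expanding flat FRW solution on the torus, without matter and with $\chi$ initially at rest. In Einstein frame time, the derivative of $\tilde a^3d\chi/d\tilde t$ is $-\tilde a^3U'\le0$, so $G_{eff}$ never decreases. The solution is future complete, because its Hubble rate is positive, nonincreasing, and bounds $|d\chi/d\tilde t|$.

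The topological assumption cannot be dropped. For $s=3/2$, Eqs.(3) admit a static universe on $S^3$, of radius $\sqrt{2/U}$, with constant $\chi$ and a fluid whose density and pressure both equal $U/2$. It satisfies (H2) and (H3), and $G_{eff}$ is constant.

Assumption (H2) cannot be weakened to $Y\ge-\bar Y$. For model (8) in class (I), the contracting flat solution $K=-3W$, $\Pi=-2bW$ has $Y=-\bar Y$. It satisfies (H3) with $\mathcal P$ a compact slab, and $G_{eff}\to\infty$.

The results also have limits. We have not derived (H3) from the initial data; it is known to hold, for instance, for the open sets of solutions in [10]. The conclusions concern the observers in $\Gamma$, who are in general accelerated unless $s=1$, and we do not claim convergence of the metric in a neighbourhood of their worldlines. For the torus we obtain at least one such observer, but no bound like (27). Finally, the condition $\lambda'\le0$ of class (I) is used to fix the sign of the gradient term in Eq.(12). Whether every potential with $U'<0$ forces asymptotic freedom remains open.
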